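\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{| #1 \rangle\langle #1 |}
\newcommand{\ip}[2]{\langle #1|#2 \rangle}
\newcommand{\bracket}[3]{\langle #1|#2|#3 \rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the optimal distinguishability of random quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a formula for the optimal probability of identifying one of $n$ random pure states in $d$ dimensions. Its error vanishes as $d\to\infty$, uniformly in $n$ and in the a priori probabilities. It applies to Haar-random states, to states with i.i.d.\ components and to samples from any 2-design. For $n=d$ equiprobable states it shows that Montanaro's lower bound $64/(9\pi^2)\approx 0.7205$ is the true value. For unequal probabilities the optimum is attained by a measurement with deterministic weights, which can do much better than the pretty good measurement. We then determine the limiting success probability of the best $t$-query quantum algorithm for identifying one of $N$ random Boolean functions on $D$ points, for every $t=o(D)$. Adaptive queries turn out to give no asymptotic advantage.
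\end{abstract}


\section{Introduction}

Suppose that a state is drawn from a known ensemble $\mathcal{E}$ of $n$ pure states in $d$ dimensions, and that we must name it after one measurement. The best achievable probability of success, $P^{opt}$, is the value of a semidefinite program \cite{helstrom,ykl}. It is rarely known explicitly unless the ensemble is very small or very symmetric. Here we ask for its value when the states are random.

Montanaro \cite{montanaro} gave a lower bound for equiprobable random states with $n/d\to r$, by combining the ``pretty good measurement'' (PGM) \cite{belavkin,hausladen} with the Mar\v{c}enko-Pastur law \cite{mp}. At $r=1$ his bound is $64/(9\pi^2)\approx 0.7205$. He gave numerical evidence that it describes the PGM accurately, but proved no matching upper bound. Even given the exact value of $P^{pgm}$, the general inequality $P^{opt}\le\sqrt{P^{pgm}}$ \cite{barnum} would leave $P^{opt}$ anywhere between $0.72$ and $0.85$. The distinguishability of equiprobable Haar-random states has recently been studied again in connection with decoherent histories \cite{strasberg}.

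This paper determines $P^{opt}$ up to a vanishing error, for {\em arbitrary} a priori probabilities and with no assumed relation between $n$ and $d$ (Theorem \ref{main}). The answer is the squared maximum of an explicit concave function, and is the same for a wide class of distributions on states. For equiprobable states the PGM is asymptotically optimal. For other ensembles it need not be: in an example below the optimum is at least $0.36$, while the PGM achieves less than $0.2$.

Montanaro applied his bound to the oracle identification problem \cite{ambainis}, showing that one query identifies a member of a random set of $D$ Boolean functions on $D$ points with probability at least $0.72$. For random sets of $N$ functions, Ambainis et al.\ \cite{onset} later gave an algorithm using $O(\log N/(1+\log D-\log\log N))$ queries; the worst case was settled up to constants by Kothari \cite{kothari}. In the other direction, Farhi et al.\ \cite{farhi} showed that $t$ queries succeed with probability at most $d_t/N$, where $d_t=\sum_{j\le t}\binom{D}{j}$. We show that for all $t=o(D)$ the optimal probability for a random set is $\Phi(N/d_t)+o(1)$, for an explicit function $\Phi$ (Theorem \ref{oracleThm}). The upper bound covers all adaptive algorithms, including those tailored to the set. For instance, when $N=d_t$ the bound of \cite{farhi} permits certainty, but the true value is again $64/(9\pi^2)$.

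Section 2 gives two bounds that hold for any ensemble. Section 3 shows that they meet for random states. Section 4 treats oracle identification, and Section 5 lists some remaining questions. Two technical proofs are deferred to the appendices.


\section{Bounds on the optimal probability of success}

Let $\mathcal{E}$ consist of unit vectors $\ket{\psi_1},\dots,\ket{\psi_n}\in\C^d$ with probabilities $p=(p_i)$. A measurement (POVM) $\{M_i\}$ succeeds with probability $\sum_i p_i\bracket{\psi_i}{M_i}{\psi_i}$, and $P^{opt}(\mathcal{E})$ is the maximum of this quantity. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Frobenius norm, and $x_+=\max(x,0)$. We will often use two standard facts. For $B>0$ and $\lambda>0$,
\be \label{basic}
\proj{v}\le\bracket{v}{B^{-1}}{v}\,B, \qquad
\frac{1}{\sqrt\lambda}=\frac1\pi\int_0^\infty\frac{dz}{\sqrt z\,(\lambda+z)}.
\ee
The first also holds for singular $B\ge0$ if $\ket v$ lies in its support and the inverse is taken there.

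\subsection{Use of weighted measurements}

Given a second probability vector $q$, put
\be \label{weights}
a_i=a_i(q)=d^2p_iq_i, \qquad A=\sum_{i=1}^n a_i\proj{\psi_i}.
\ee
The operators $M_i=a_iA^{-1/2}\proj{\psi_i}A^{-1/2}$ form a measurement on the support of $A$. Call its success probability $P^q(\mathcal{E})$, counting the remaining outcome as a failure. Uniform $q$ gives the PGM. These are Belavkin's weighted square-root measurements \cite{belavkin,mochon,tyson}. One of them is known to be optimal, but its weights depend implicitly on all the states. The next lemma is the weighted form of the eigenvalue bound of \cite{montanaro}.

\begin{lem} \label{lower}
$P^q(\mathcal{E})\ge\big(\frac1d\tr\sqrt A\big)^2$.
\end{lem}

\begin{proof}
Let $\sigma_i=\bracket{\psi_i}{A^{-1/2}}{\psi_i}$, so that $P^q=\sum_ip_ia_i\sigma_i^2$. By Cauchy-Schwarz, $\tr\sqrt A=\sum_ia_i\sigma_i=d\sum_i\sqrt{q_i}\sqrt{p_ia_i}\,\sigma_i\le d\sqrt{P^q}$.
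\end{proof}

\subsection{A bound from duality}

If $Y\ge p_i\proj{\psi_i}$ for all $i$, then $P^{opt}\le\tr Y$ \cite{ykl}. We need a version in which these constraints may be violated, at a cost.

\begin{lem} \label{upper}
Let $\ket{\phi_i}$ be vectors of norm at most 1. Suppose that $p_i\proj{\phi_i}\le s_iB$ for some $B\ge0$ and numbers $s_i\ge0$. Then for every POVM and every $c>0$,
\be \sum_ip_i\bracket{\phi_i}{M_i}{\phi_i}\le c\tr B+\frac1c\sum_ip_i(s_i-c)_+. \ee
\end{lem}

\begin{proof}
The $i$'th term on the left is at most $s_i\tr(BM_i)$, and also at most $p_i$. If $s_i\le c$, use the first bound. Otherwise average the two with weights $c/s_i$ and $1-c/s_i\le(s_i-c)/c$. In both cases the term is at most $c\tr(BM_i)+p_i(s_i-c)_+/c$. Now sum over $i$.
\end{proof}

We will take $B$ close to a multiple of $\sqrt A$. The two lemmas then nearly agree if the numbers $p_i\sigma_i$ are nearly constant on the support of $q$, and no larger elsewhere. This is an approximate form of Belavkin's optimality condition. A related bound for the PGM on linearly independent states is due to Sent\'is et al.\ \cite{sentis}. Our task is to find weights, depending only on $p$ and $d$, for which the condition holds.


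\section{The optimal distinguishability of random states}

\subsection{A general notion of randomness}

Call a random unit vector $\ket\psi\in\C^d$ {\em $\kappa$-regular} if, for every fixed $B\ge0$,
\be \E\left|\bracket{\psi}{B}{\psi}-\frac{\tr B}{d}\right|\le\kappa\|B\|. \ee
Conditions of this type are a standard route to the Mar\v{c}enko-Pastur law \cite{baizhou}. The following well-known estimates show that both models considered in \cite{montanaro} are covered.

\begin{lem} \label{examples}
A state drawn from the Haar measure, or from any 2-design, is $d^{-1/2}$-regular. A state obtained by normalising a vector of $d$ i.i.d.\ copies of a fixed complex random variable $X$, with mean 0 and variance 1, is $o(1)$-regular as $d\to\infty$.
\end{lem}

\begin{proof}
For a 2-design, $\bracket\psi B\psi$ has mean $\tr B/d$ and second moment $((\tr B)^2+\tr B^2)/(d(d+1))$. Its variance is therefore at most $\|B\|^2/d$.

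Next let $\ket v=d^{-1/2}(X_1,\dots,X_d)$ and $\|B\|=1$. The off-diagonal part of $\bracket vBv$ has second moment at most $2\|B\|_2^2/d^2\le2/d$. The diagonal part differs from $\tr B/d$ by $\frac1d\sum_kB_{kk}Z_k$, where $Z_k=|X_k|^2-1$. Truncating $Z_k$ at $d^{1/4}$ and centring both pieces bounds the mean modulus of this sum by $d^{-1/4}+2\E(|Z_1|1_{|Z_1|>d^{1/4}})=o(1)$. Normalising $\ket v$ changes $\bracket vBv$ by at most $|\ip vv-1|$, whose mean is $o(1)$ by the case $B=I$.
\end{proof}

For the rest of this section the $\ket{\psi_i}$ are independent and $\kappa$-regular, and
\be \nu=(\kappa+1/d)^{1/5}. \ee

\subsection{Some random matrix estimates}

For weights $a\in[0,\infty)^n$ and $z>0$, let $A=\sum_ia_i\proj{\psi_i}$ and $R(z)=(A+z)^{-1}$. Define
\be u(s)=\frac1d\sum_{i=1}^n\frac{a_is}{1+a_is}. \ee
Let $m=m(z)$ be the unique positive solution of the Mar\v{c}enko-Pastur equation
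\be \label{mpeq} zm+u(m)=1, \ee
and put $U(z)=u(m(z))=1-zm(z)$. Both $m$ and $U$ are non-increasing, and $m(z)\le1/z$. We use the usual resolvent argument, arranged so that the errors do not grow with $n$ or with the largest weight.

\begin{lem} \label{resolvent}
For all $z>0$ and all $i$,
\begin{align}
\label{res1} \E\left|\tfrac1d\tr R(z)-m\right| &\le \frac{\nu^5\,U(z)}{z^2m},\\
\label{res2} \E\left|\bracket{\psi_i}{R(z)}{\psi_i}-\frac{m}{1+a_im}\right| &\le \frac{\nu^5}{(zm)^2}\cdot\frac{m}{1+a_im}.
\end{align}
\end{lem}

\begin{proof}
Let $R_i$ be the resolvent with the $i$'th state left out. Set $y_i=\bracket{\psi_i}{R_i}{\psi_i}$, $\mu=\frac1d\tr R$ and $e_i=|y_i-\mu|$. The matrix $R_i$ is independent of $\ket{\psi_i}$ and has norm at most $1/z$. Also $R_i-R$ has rank at most 1 and norm at most $1/z$. Hence $\E e_i\le\nu^5/z$.

Write $h_i(y)=y/(1+a_iy)$. This function is increasing, and for $y\ge0$
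\be \label{relative} |h_i(y)-h_i(m)|\le h_i(m)\,|y-m|/m. \ee
The Sherman-Morrison formula gives $\bracket{\psi_i}{R}{\psi_i}=h_i(y_i)$. Taking the trace of $(A+z)R=I$ and subtracting (\ref{mpeq}), we get
\be z(\mu-m)=\frac1d\sum_ia_i\big(h_i(m)-h_i(y_i)\big). \ee
If $\mu\ge m$, the only positive terms on the right have $y_i<m$, and for these $|y_i-m|\le e_i$. If $\mu<m$, the same bound holds for the negative terms. In either case (\ref{relative}) gives
\be z|\mu-m|\le\frac1{dm}\sum_ia_ih_i(m)e_i. \ee
Taking expectations proves (\ref{res1}). It follows that $\E|y_i-m|\le\nu^5(zm+U)/(z^2m)=\nu^5/(z^2m)$, and (\ref{relative}) then gives (\ref{res2}).
\end{proof}

By (\ref{basic}), $\frac1d\tr\sqrt A=\frac1\pi\int_0^\infty z^{-1/2}(1-\frac zd\tr R(z))\,dz$. Its deterministic counterpart is
\be \label{Lambda} \Lambda(a)=\frac1\pi\int_0^\infty\frac{U(z)}{\sqrt z}\,dz. \ee
We can evaluate this without solving (\ref{mpeq}). Write $U(z)=\int_0^{m(z)}u'(s)\,ds$, and note that $s<m(z)$ exactly when $z<(1-u(s))/s$. Exchanging the integrals, and then integrating by parts, gives
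\be \label{explicit}
\Lambda(a)=\frac2\pi\int_0^\infty u'(s)\sqrt{\frac{(1-u(s))_+}{s}}\,ds
=\frac{2}{3\pi}\int_0^\infty\frac{1-(1-u(s))_+^{3/2}}{s^{3/2}}\,ds.
\ee
The last form shows that $\Lambda$ is continuous, symmetric and homogeneous of degree $1/2$. It is also concave, because $u(s)$ is concave in $a$ and $1-(1-x)_+^{3/2}$ is concave and non-decreasing in $x$.

\begin{lem} \label{trace}
Let $a=a(q)$ be as in (\ref{weights}), and suppose $\nu\le1$. Then $\Lambda(a)\le1$, we have $zm(z)\ge\nu^2/2$ for all $z\ge\nu^2$, and
\be \E\left|\tfrac1d\tr\sqrt A-\Lambda(a)\right|\le3\nu. \ee
\end{lem}

\begin{proof}
We have $\frac1d\sum_i\sqrt{a_i}=\sum_i\sqrt{p_iq_i}\le1$. Since $m\le1/z$, also $U(z)\le\frac1d\sum_ia_i/(a_i+z)$. Integrating gives $\Lambda(a)\le1$. Using $a_i/(a_i+1)\le\sqrt{a_i}/2$ gives $m(1)=1-U(1)\ge1/2$. So for $z\ge\nu^2$, monotonicity yields $zm(z)\ge\nu^2m(\nu^2)\ge\nu^2/2$.

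Now compare the two integrals over $z$. The range $z<\nu^2$ contributes at most $2\nu/\pi$ to the difference, as $zm$ and $\frac zd\tr R$ both lie in $[0,1]$. By (\ref{res1}), the range $z\ge\nu^2$ contributes at most $2\nu^3\Lambda(a)$ in expectation.
\end{proof}

For $\delta>0$, (\ref{basic}) gives $(A+\delta)^{-1/2}=\frac1\pi\int_\delta^\infty(z-\delta)^{-1/2}R(z)\,dz$. We therefore define
\be \label{gdef} g_i=\frac1\pi\int_\delta^\infty\frac{1}{\sqrt{z-\delta}}\,\frac{m(z)}{1+a_im(z)}\,dz. \ee
Integrating (\ref{res2}), and using that $zm(z)$ is non-decreasing, we obtain
\be \label{diag} \E\left|\bracket{\psi_i}{(A+\delta)^{-1/2}}{\psi_i}-g_i\right|\le\frac{\nu^5}{(\delta m(\delta))^2}\,g_i. \ee
Since $U$ is non-increasing, we also have
\be \label{gsum} \frac1d\sum_ia_ig_i=\frac1\pi\int_\delta^\infty\frac{U(z)}{\sqrt{z-\delta}}\,dz\le\Lambda(a). \ee
The last ingredient is a choice of weights that balances the $g_i$.

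\begin{lem} \label{balance}
For every $p$, $d$ and $\delta>0$, there are a probability vector $q$ and a number $c$ with $0<c\le\Lambda(a(q))$ such that, for the weights $a(q)$, we have $dp_ig_i\le c$ for all $i$.
\end{lem}

\begin{proof}
See Appendix \ref{balanceAppendix}.
\end{proof}

\subsection{Random states with arbitrary probabilities}

Let $P^*(p,d)=\max_q\Lambda(a(q))^2$, the maximum being over probability vectors. By (\ref{explicit}) and homogeneity,
\be \label{formula}
\sqrt{P^*(p,d)}=\max_q\ \frac{2d}{3\pi}\int_0^\infty\left[1-\left(1-\frac1d\sum_{i=1}^n\frac{p_iq_is}{1+p_iq_is}\right)_+^{3/2}\right]\frac{ds}{s^{3/2}}.
\ee

\begin{thm} \label{main}
Let $\mathcal{E}$ consist of any number of independent $\kappa$-regular states in $d$ dimensions, with any fixed a priori probabilities $p$. Then
\be \E\left|P^{opt}(\mathcal{E})-P^*(p,d)\right|\le20\,(\kappa+1/d)^{1/5}. \ee
The same bound holds with $P^q(\mathcal{E})$ in place of $P^{opt}(\mathcal{E})$, for any maximiser $q$ of (\ref{formula}).
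\end{thm}

\begin{proof}
We may assume $\nu\le1$. For a maximiser $q$, Lemmas \ref{lower} and \ref{trace} give
\be \label{lowerTail} \E(P^*-P^{opt})_+\le\E(P^*-P^q)_+\le2\,\E\left|\tfrac1d\tr\sqrt A-\Lambda(a(q))\right|\le6\nu. \ee

For the upper bound, set $\delta=\nu^2$ and take instead the weights $a$ and the number $c$ from Lemma \ref{balance}. Put
\be B=\tfrac1d(A+\delta)^{1/2},\qquad s_i=dp_i\bracket{\psi_i}{(A+\delta)^{-1/2}}{\psi_i}. \ee
Then $p_i\proj{\psi_i}\le s_iB$ by (\ref{basic}). Lemma \ref{trace} gives $\E\tr B\le\Lambda(a)+4\nu$. Together with (\ref{diag}), it also gives $\E(s_i-c)_+\le\E|s_i-dp_ig_i|\le4\nu c$. As $c\le\Lambda(a)\le\sqrt{P^*}\le1$, Lemma \ref{upper} yields
\be \label{upperMean} \E P^{opt}\le c(\Lambda(a)+4\nu)+4\nu\le P^*+8\nu. \ee
Finally, let $P$ be either of the probabilities in the statement. By (\ref{lowerTail}) and (\ref{upperMean}), $\E|P-P^*|=\E(P-P^*)+2\E(P^*-P)_+\le20\nu$.
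\end{proof}

Concentration of measure extends this to almost all ensembles.

\begin{cor} \label{concentration}
In the setting of Theorem \ref{main},
\be \Pr\big[|P^{opt}(\mathcal{E})-P^*(p,d)|\ge20\nu+\epsilon\big]\le2\exp\left(-\frac{K\epsilon^2}{\sum_ip_i^2}\right) \ee
with $K=2$. For Haar-random states one may take $K=(d-1)/4$.
\end{cor}

\begin{proof}
Replacing the $i$'th state changes $P^{opt}$ by at most $p_i$, so the first claim is the bounded differences inequality \cite{blm}. Replacing every $\ket{\psi_i}$ by $\ket{\phi_i}$ changes $P^{opt}$ by at most $2\sum_ip_i\|\psi_i-\phi_i\|$. It is thus $L$-Lipschitz on a product of spheres $\mathbb{S}^{2d-1}$, with $L^2=4\sum_ip_i^2$. This product has Ricci curvature $2d-2$, so an $L$-Lipschitz function deviates from its mean by $\epsilon$ with probability at most $2e^{-(d-1)\epsilon^2/L^2}$ \cite{ledoux}.
\end{proof}

\subsection{Equiprobable states}

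Let $p_i=1/n$ and $r=n/d$. By concavity and symmetry the uniform $q$ is a maximiser, and then $a_i=1/r^2$. For the weights $\mathbf 1=(1,\dots,1)$ we have $u=rs/(1+s)$. Changing variables from $s$ to $u$ in (\ref{explicit}) shows that $P^*(p,d)$ equals
\be \label{Phi}
\Phi(r)=\frac{\Lambda(\mathbf 1)^2}{r^2}=\left(\frac{2}{\pi r}\int_0^{\min(1,r)}\sqrt{\frac{(1-u)(r-u)}{u}}\,du\right)^2.
\ee
By Euler's integral, $\Phi(r)={}_2F_1(-\frac12,\frac12;2;r)^2$ for $r\le1$, and $\Phi(r)=\Phi(1/r)/r$ for $r\ge1$.

\begin{cor} \label{equal}
For $n$ equiprobable independent $\kappa$-regular states, both $\E|P^{opt}-\Phi(n/d)|$ and $\E|P^{pgm}-\Phi(n/d)|$ are at most $20\nu$. In particular, for $n=d\to\infty$ and any of the distributions of Lemma \ref{examples}, $P^{opt}\to\Phi(1)=64/(9\pi^2)$ in probability.
\end{cor}

The function $\Phi$ already occurs in the proofs of \cite{montanaro} as a lower bound, where it is then estimated from below by an elementary function. What Corollary \ref{equal} adds is that no measurement does better. For Haar-random states we can also bound the shortfall of the PGM more sharply.

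\begin{thm}
For $n=rd$ equiprobable Haar-random states, $\E(P^{opt}-P^{pgm})\le\sqrt{(1+r)/(4d-2)}$.
\end{thm}

\begin{proof}
Let $X$ have columns $\ket{\psi_i}$, and put $A=XX^\dag$ and $|X|=(X^\dag X)^{1/2}$. The numbers $\sigma_i=\bracket{\psi_i}{A^{-1/2}}{\psi_i}=|X|_{ii}$ have a common mean $c=\frac1n\E\tr\sqrt A$, and $\E P^{pgm}=\E\sigma_1^2\ge c^2$. Lemma \ref{upper} with $B=\sqrt A/n$ and $s_i=\sigma_i$ gives $\E P^{opt}\le c^2+\sqrt{\Var\sigma_1}/(2c)$.

The Araki-Yamagami inequality $\||X|-|X'|\|_2\le\sqrt2\|X-X'\|_2$ \cite{araki} shows that $\sigma_1$ is $\sqrt2$-Lipschitz. The product of spheres has spectral gap $2d-1$, so $\Var\sigma_1\le2/(2d-1)$. Finally, $\E\tr A^2\le n(1+r)$, and H\"older's inequality $n\le(\E\tr\sqrt A)^{2/3}(\E\tr A^2)^{1/3}$ gives $c\ge(1+r)^{-1/2}$.
\end{proof}

\subsection{An ensemble where the weights matter}

Take $d$ Haar-random states of probability $1/(2d)$ each, and $d^3$ more of probability $1/(2d^3)$ each. Choosing $q$ uniform on the first group gives $P^*\ge\Phi(1)/2>0.36$.

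The density matrix is $\rho=(A+A')/(2d)$, where $A$ is the sum of the projectors in the first group and $A'$ is $d^{-2}$ times the sum of the others. Since $\E\|A'-I\|_2^2\le1/d$, we have $\|A'-I\|\to0$ in probability. The second group contributes at most $1/(2d^2)$ to the success probability of any measurement. Using $\bracket{\psi}{\rho^{-1/2}}{\psi}^2\le\bracket{\psi}{\rho^{-1}}{\psi}$ for the first group, and then (\ref{res1}) at $z=1$, we find that in probability
\be P^{pgm}\le\frac{1}{2d}\tr A(A+A')^{-1}+o(1)\longrightarrow\frac{3-\sqrt5}{4}<0.2. \ee
So no analysis of the PGM could give the lower bound in Theorem \ref{main}.


\section{Application to oracle identification}

We write a Boolean function on $D$ points as $f\in\{-1,1\}^D$, and set $f_0=1$. A query maps $\ket j\ket w\mapsto f_j\ket j\ket w$ for $0\le j\le D$; this is equivalent to the usual bit-flip oracle. Let $F=(f^1,\dots,f^N)$ be a list of independent, uniformly random functions. An algorithm knows $F$, is given the oracle $f^i$ for a uniformly random $i$, and must output $i$. Let $P_t(F)$ be the supremum of the success probability over all $t$-query algorithms. The workspace and the unitaries between queries are unrestricted, and may depend on $F$.

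In this section $d=d_t=\sum_{j\le t}\binom Dj$ and $r=N/d$. We index a basis of $\C^d$ by the subsets of $\{1,\dots,D\}$ of size at most $t$, and write $f_S=\prod_{j\in S}f_j$. Following van Dam \cite{vandam}, consider
\be \ket{\psi_f}=\frac1{\sqrt d}\sum_{|S|\le t}f_S\ket S. \ee
This state can be prepared with $t$ parallel queries, by listing the elements of $S$ in $t$ registers padded with zeros. The Mar\v{c}enko-Pastur law for such vectors of monomials with $t=o(D)$ is due to Yaskov (see \cite{yaskov} and the account of his later work in \cite{cheng}). We include a short proof of the estimate we need.

\begin{lem} \label{oracleRegular}
For uniformly random $f$, the state $\ket{\psi_f}$ is $2\sqrt{t/D}$-regular.
\end{lem}

\begin{proof}
Fix $W\ne\emptyset$. If $S\triangle T=W$, then $S$ or $T$ contains at least half of $W$. By Markov's inequality, at most a fraction $2t/D$ of the $d$ sets do so. Hence there are at most $4td/D$ such pairs $(S,T)$. Now $\bracket{\psi_f}{B}{\psi_f}$ has mean $\tr B/d$. By Parseval and Cauchy-Schwarz, its variance is
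\be \frac1{d^2}\sum_{W\ne\emptyset}\Big|\sum_{S\triangle T=W}B_{ST}\Big|^2\le\frac{4t}{Dd}\|B\|_2^2\le\frac{4t}D\|B\|^2. \ee
\end{proof}

Corollary \ref{equal} now shows that $\Phi(r)-o(1)$ is achievable when $t=o(D)$. It does not bound other algorithms, which could prepare states chosen to suit $F$. To handle these, we use the structure of the last query. Let $Q_0$ project onto the span of the $\ket S$ with $|S|\le t-1$. For $1\le j\le D$, let $Q_j$ project onto the span of the $\ket{S\triangle\{j\}}$ with $|S|\le t-1$.

\begin{lem} \label{structure}
The state of any $t$-query algorithm just after its last query is $\ket{\phi_f}=\sqrt d\,L\ket{\psi_f}$, for a linear map $L=\sum_{j=0}^DL_j$ that does not depend on $f$. The $L_j$ have mutually orthogonal ranges, $L_j=L_jQ_j$, and $\sum_j\|L_j\|_2^2=1$.
\end{lem}

\begin{proof}
Each query raises the degree of the amplitudes in $f$ by at most one \cite{beals}. So the state before the last query has the form $\sum_{|S|\le t-1}f_S\ket{v_S}$. Set $L_j\ket{S\triangle\{j\}}=(\proj j\otimes I)\ket{v_S}$, reading $S\triangle\{0\}$ as $S$, and let $L_j$ vanish on the other basis vectors. This gives every claim but the last. For that, average $\ip{\phi_f}{\phi_f}=1$ over all $2^D$ functions, using $\E\proj{\psi_f}=I/d$.
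\end{proof}

Write $\ket{\psi_i}=\ket{\psi_{f^i}}$, and let $A$, $R(z)$, $m(z)$ and $U(z)$ refer to these states with all weights equal to 1. The next lemma says that, on the range of each $Q_j$, the resolvent is almost bounded below by the scalar $m(z)$. The exceptional directions remain negligible even after summing over $j$.

\begin{lem} \label{compression}
Fix $z,\epsilon>0$, and let $t/D\to0$ with $t\ge1$ and $r$ bounded. Regard $Q_jR(z)Q_j$ as an operator on the range of $Q_j$, and let $V_j(z,\epsilon)$ be the span of its eigenvectors with eigenvalue less than $m(z)-\epsilon$. Then $\E\sum_{j=0}^D\dim V_j(z,\epsilon)=o(d)$.
\end{lem}

\begin{proof}
See Appendix \ref{compressionAppendix}.
\end{proof}

\begin{thm} \label{oracleThm}
For every $\epsilon>0$ there is an $\alpha>0$ such that, for all $N$, $D$ and $t$ with $1\le t\le\alpha D$,
\be \E\left|P_t(F)-\Phi(N/d_t)\right|\le\epsilon \ee
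and
\be \Pr\big[|P_t(F)-\Phi(N/d_t)|\ge2\epsilon\big]\le2e^{-2N\epsilon^2}. \ee
The first bound also holds for the non-adaptive algorithm that applies the PGM to $\ket{\psi_f}$.
\end{thm}

\begin{proof}
Changing one function changes $P_t(F)$ by at most $1/N$, so the second bound follows from the first by bounded differences. Consider any sequence of parameters with $t/D\to0$. By Lemma \ref{oracleRegular} and Corollary \ref{equal}, $\nu\to0$ and the non-adaptive algorithm is within $o(1)$ of $\Phi(r)$ in mean. It therefore suffices to show that $\E P_t(F)\le\Phi(r)+o(1)$.

Passing to a subsequence, assume that $r$ converges in $[0,\infty]$. If $r\to0$, then $\Phi(r)\to1$. If $r\to\infty$, then $P_t(F)\le d/N\to0$, because the final states span at most $d$ dimensions. So suppose the limit is finite and positive. Fix $\delta\in(0,1)$ and write $\Lambda=\Lambda(\mathbf 1)=r\sqrt{\Phi(r)}$.

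{\em Step 1: approximating the square root.} Take a grid $0=z_0<z_1<\dots<z_K$, and put $c_l=\frac1\pi\int_{z_{l-1}}^{z_l}z^{-1/2}dz$ and
\be \theta(\lambda)=2\sqrt\delta+\sum_{l=1}^Kc_l\frac{\lambda}{\lambda+z_l}. \ee
By (\ref{basic}), the sum tends to $\sqrt\lambda$ uniformly on $[0,1/\delta]$ as the grid is extended and refined. Fix a grid, depending only on $\delta$, such that $\theta(\lambda)\ge\sqrt{\lambda+\delta}$ on this interval. Since $U$ is non-increasing, $\sum_lc_lU(z_l)\le\Lambda$.

Choose $\epsilon'>0$ with $\epsilon'\sum_lc_lz_l\le\sqrt\delta$, and let $V_j$ be the sum of the subspaces $V_j(z_l,\epsilon')$, $1\le l\le K$. We have $\theta(A)=2\sqrt\delta+\sum_lc_l(I-z_lR(z_l))$. So every unit vector $\ket v$ in the range of $Q_j$ and orthogonal to $V_j$ satisfies
\be \label{good} \bracket{v}{\theta(A)}{v}\le\Lambda+3\sqrt\delta. \ee

{\em Step 2: removing the exceptional directions.} Fix $F$ and an algorithm, with maps $L_j$ as in Lemma \ref{structure}. Let $V$ be the span of the eigenvectors of $A$ with eigenvalue above $1/\delta$. As $\tr A=N$, we have $\dim V\le\delta N$. Let $\Pi'$ project onto the orthogonal complement of $\sum_jL_jV_j$, and let $\Pi\le\Pi'$ project onto that of $LV+\sum_jL_jV_j$.

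The ranges of the $L_j$ are orthogonal, so $\Pi'$ preserves each of them, and the maps $\Pi'L_j$ still have orthogonal ranges. Moreover, $\Pi'L_j$ vanishes on $V_j$ and on the kernel of $Q_j$, while $\Pi L$ vanishes on $V$. Put $B=\Pi L(A+\delta)^{1/2}L^\dag\Pi$. Using $\theta(A)\ge0$ and then (\ref{good}),
\begin{align}
\tr B&\le\tr\big(\Pi L\,\theta(A)L^\dag\big)\le\tr\big(\Pi'L\,\theta(A)L^\dag\big)
=\sum_j\tr\big(\Pi'L_j\,\theta(A)L_j^\dag\Pi'\big)\nonumber\\
&\le(\Lambda+3\sqrt\delta)\sum_j\|\Pi'L_j\|_2^2\le\Lambda+3\sqrt\delta. \label{traceB}
\end{align}

{\em Step 3: bounding the success probability.} Let $\ket{\phi_i}=\sqrt d\,L\ket{\psi_i}$, and let $P$ be the success probability of the final measurement $\{M_i\}$. Let $P_1$ and $P_2$ be the same expression with $\ket{\phi_i}$ replaced by $\Pi\ket{\phi_i}$ and $(I-\Pi)\ket{\phi_i}$ respectively. The triangle inequality gives $\sqrt P\le\sqrt{P_1}+\sqrt{P_2}$, and hence $P\le P_1+3\sqrt{P_2}$. Since $\proj{\phi_i}\le I$,
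\be \label{P2} P_2\le\frac{\tr(I-\Pi)}N\le\delta+\frac1N\sum_j\dim V_j. \ee
Let $\sigma_i=\bracket{\psi_i}{(A+\delta)^{-1/2}}{\psi_i}$. By (\ref{basic}), $\frac1N\Pi\proj{\phi_i}\Pi\le(\sigma_i/r)B$. The numbers $g_i$ of (\ref{gdef}) have a common value $g$, and $g\le\Lambda/r$ by (\ref{gsum}). Lemma \ref{upper} with $c=g/r$, together with (\ref{traceB}), gives
\be \label{P1} P_1\le\frac{\Lambda(\Lambda+3\sqrt\delta)}{r^2}+\frac1N\sum_i\frac{|\sigma_i-g|}{g}. \ee

The right-hand sides of (\ref{P2}) and (\ref{P1}) do not depend on the algorithm. The last term of (\ref{P2}) has mean $o(1)$ by Lemma \ref{compression}. So does the last term of (\ref{P1}), by (\ref{diag}) and the bound $m(\delta)\ge1/(\delta+r)$, which follows from (\ref{mpeq}). Therefore
\be \E P_t(F)\le\Phi(r)+3\sqrt\delta\,(1+1/r)+o(1). \ee
As $\delta$ was arbitrary, the theorem follows.
\end{proof}

For example, one query is enough to identify one of $D$ random functions with probability $0.7205\ldots+o(1)$, and no one-query algorithm does better. The same holds for two queries and $\binom D2$ functions. Outside borderline cases, the theorem also gives the number of queries exactly.

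\begin{cor}
Fix $p\in(0,1)$, and let $N\to\infty$ with $N=2^{o(D)}$. Let $t_*$ be the least $t$ with $\Phi(N/d_t)\ge p$. Suppose that $\Phi(N/d_{t_*})$ and $\Phi(N/d_{t_*-1})$ stay bounded away from $p$. Then, for all but an $o(1)$ fraction of the sets of $N$ functions, exactly $t_*$ queries are necessary and sufficient for average success probability at least $p$.
\end{cor}

\begin{proof}
We have $\Phi(r)\le1/r$, $\Phi(r)\to1$ as $r\to0$, and $d_t\ge2^t$. So $1\le t_*=o(D)$. Apply Theorem \ref{oracleThm} to $t_*$ and $t_*-1$, noting that zero queries succeed with probability $1/N$. The entries of $F$ are distinct with probability $1-o(1)$, so the conclusion carries over from lists to sets.
\end{proof}


\section{Discussion}

The optimal weights for a given ensemble depend on all of its states. Theorem \ref{main} shows that for random states this dependence can be ignored: weights computed from $p$ and $d$ alone are asymptotically as good. Theorem \ref{oracleThm} has a similar reading. Knowledge of $F$ is needed for the final measurement, but gives no asymptotic benefit in choosing the queries. We make no claim that these measurements can be implemented efficiently.

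Three questions remain. First, the exponent $1/5$ in Theorem \ref{main} is unlikely to be sharp. Second, the errors are additive, so the formula says little when $P^*$ is very small. Third, when $t$ is a fixed fraction of $D$, each $Q_j$ covers a constant fraction of $\C^d$ and the proof of Lemma \ref{compression} fails. We do not know whether adaptive queries improve the limiting success probability in that regime.

\appendix

\section*{Appendices}

\section{Proof of Lemma \ref{balance}}
\label{balanceAppendix}

The weights will maximise a smoothed version of $\Lambda$, namely
\be \Lambda_\delta(a)=\frac1\pi\int_\delta^\infty\frac{\sqrt{z-\delta}}{z}\,U(z)\,dz. \ee
The integral converges because $U(z)=O(1/z)$. Differentiating (\ref{mpeq}) gives
\be
(z+u'(m))\frac{\partial m}{\partial z}=-m,\qquad
(z+u'(m))\frac{\partial m}{\partial a_i}=-\frac{m}{d(1+a_im)^2}.
\ee
Hence
\be \frac1z\frac{\partial U}{\partial a_i}=-\frac{\partial m}{\partial a_i}=-\frac1d\,\frac{\partial}{\partial z}\left(\frac{m}{1+a_im}\right). \ee
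This quantity is continuous in $a$ and has modulus at most $1/(dz^2)$. So $\Lambda_\delta$ is continuously differentiable on $[0,\infty)^n$, and we may differentiate under the integral. Integrating by parts, with boundary terms that vanish since $m\le1/z$, gives $\partial\Lambda_\delta/\partial a_i=g_i/(2d)$. Thus
\be \frac{\partial}{\partial q_i}\Lambda_\delta(a(q))=\frac12\,dp_ig_i. \ee

Let $q$ maximise $\Lambda_\delta(a(q))$ over the simplex, and put $c=\max_idp_ig_i>0$. Every $i$ with $q_i>0$ has $dp_ig_i=c$. Otherwise, moving a little mass from $i$ to an index attaining $c$ would increase $\Lambda_\delta$. By (\ref{gsum}),
\be c=\sum_iq_i\,dp_ig_i=\frac1d\sum_ia_ig_i\le\Lambda(a(q)), \ee
as required. \qed


\section{Proof of Lemma \ref{compression}}
\label{compressionAppendix}

We count the outlying eigenvalues through the imaginary part of a Stieltjes transform, as in \cite{baisilverstein}. We approach the real axis by a bootstrap of the kind used for local laws \cite{esy}. Two standard inequalities are needed.

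\begin{itemize}
\item (Efron-Stein \cite{blm}.) If $Z$ is a function of independent variables, and $Z_i$ is any function of all but the $i$'th, then $\Var Z\le\sum_i\E|Z-Z_i|^2$.
\item (Bonami \cite{odonnell}.) A polynomial $h$ of degree at most $t$ on the uniform cube satisfies $\E|h|^4\le9^t(\E|h|^2)^2$.
\end{itemize}
Both extend to complex values by separating real and imaginary parts.

Fix $j$, and write $Q=Q_j$, $R=R(z)$ and $m=m(z)$. Let $Y=QRQ$, acting on the range of $Q$, whose dimension is $k=d_{t-1}$. Since $Y>0$, we may assume $m>\epsilon$. Put
\be \beta=\frac kd\le\frac{t}{D-t+1},\qquad \xi=\frac{3^t}{\sqrt d}\le\left(\frac{9t}{D}\right)^{t/2}, \ee
where we used $d\ge(D/t)^t$. Both tend to 0. Implied constants below depend only on $z$, $\epsilon$ and the upper bound on $r$.

\subsection{A perturbed resolvent}

Let $\omega=\lambda+\mathrm{i}\eta$, with $0\le\lambda\le m-\epsilon$ and $0<\eta\le1$. By the Woodbury identity,
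\be \label{woodbury} G:=(A+z-Q/\omega)^{-1}=R-RQ(Y-\omega)^{-1}QR. \ee
So $G$ exists, is complex symmetric, and has norm $O(1/\eta)$. The same is true of the matrix $G_i$ defined with the $i$'th state left out. Put $y_i=\bracket{\psi_i}{G_i}{\psi_i}$ and $\chi_i=1/(1+y_i)$. The Sherman-Morrison formula gives
\be \label{sm}
G=G_i-\chi_iG_i\proj{\psi_i}G_i,\qquad \bra{\psi_i}G=\chi_i\bra{\psi_i}G_i,
\ee
and $\chi_i=1-\bracket{\psi_i}{G}{\psi_i}=O(1/\eta)$. Define
\be \gamma=\tfrac1d\E\tr G,\qquad b=\E\chi_1,\qquad s=\tfrac1k\E\tr(Y-\omega)^{-1}. \ee

\subsection{An approximate equation for $s$}

Let $\ket v$ be a fixed real unit vector. Given $G_i$, the number $\bracket{v}{G_i}{\psi_i}$ is a polynomial of degree at most $t$ in $f^i$, with second moment at most $\|G_i\|^2/d$. By (\ref{sm}) and the two inequalities above,
\be \label{variance}
\Var\bracket vGv\le\sum_i\E\big(|\chi_i|^2|\bracket{v}{G_i}{\psi_i}|^4\big)=O\left(\frac{N9^t}{d^2\eta^6}\right)=O(\xi^2\eta^{-6}).
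\ee
The same bound holds for $G_1$. Similarly, $\E|(G-G_1)_{SS}|=O(\eta^{-3}/d)$ for every $S$.

Multiplying all the functions pointwise by a fixed $w\in\{-1,1\}^D$ preserves their joint distribution. It conjugates $G_1$ by the diagonal matrix with entries $w_S$, since that matrix commutes with $Q$. Hence $\E G_1$ is diagonal. All entries of $\ket{\psi_f}$ have the same modulus, so $\bracket{\psi_f}{\E G_1}{\psi_f}=\frac1d\E\tr G_1$ for {\em every} $f$. Conditioning on $\ket{\psi_1}$ and applying (\ref{variance}) to $G_1$ therefore gives
\be \label{yconc} \E|y_1-\gamma|^2=O(\xi^2\eta^{-6}). \ee
Taking the expectation of $\chi_1(1+y_1)=1$ now yields
\be \label{beq} b(1+\gamma)=1+O(\xi\eta^{-4}). \ee
For an independent copy $(y_1',\chi_1')$ we have $|\chi_1-\chi_1'|=|\chi_1\chi_1'||y_1-y_1'|$. So (\ref{yconc}) also gives $\Var\chi_1=O(\xi^2\eta^{-10})$.

Let $\ket S$ lie in the range of $Q$, and put $\zeta=\ip{S}{\psi_1}\bracket{\psi_1}{G_1}{S}$. By (\ref{sm}), the $(S,S)$ entry of $(A+z-Q/\omega)G=I$ has expectation
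\be 1=(z-1/\omega)\,\E G_{SS}+N\,\E(\chi_1\zeta). \ee
Here $\E\zeta=\frac1d\E(G_1)_{SS}$ and $\E|\zeta|^2=O(d^{-2}\eta^{-2})$. Replace $\chi_1$ by $b$, using Cauchy-Schwarz, and then replace $G_1$ by $G$. With $\tau=z+rb$, we get
\be (\tau-1/\omega)\,\E G_{SS}=1+O(\xi\eta^{-6}). \ee
By (\ref{woodbury}), $QGQ=-\omega-\omega^2(Y-\omega)^{-1}$ on the range of $Q$. Averaging over $S$ thus gives $(1-\omega\tau)(1+\omega s)=1+O(\xi\eta^{-6})$. Since $|\omega|\ge\eta$,
\be \label{seq} s(1-\omega\tau)=\tau+O(\xi\eta^{-7}). \ee

\subsection{Approaching the real axis}

For fixed $\lambda$, set $J(\eta)=\im s/\eta=\frac1k\E\tr|Y-\omega|^{-2}$. Let $\gamma_0=\frac1d\E\tr R$, which is real. By (\ref{res1}), Lemma \ref{oracleRegular} and $m\ge1/(z+r)$, we have $\gamma_0=m+o(1)$. By (\ref{woodbury}),
\be \gamma-\gamma_0=-\tfrac1d\E\tr\big((Y-\omega)^{-1}QR^2Q\big). \ee
As $0\le R^2\le z^{-2}$, it follows that
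\be \label{gammaBounds} |\gamma-\gamma_0|\le\beta z^{-2}\sqrt{J(\eta)},\qquad |\im\gamma|\le\beta z^{-2}\eta J(\eta). \ee

Let $\eta_0=\xi^{1/10}$ and $J_*=4/\epsilon^2+1$. We claim that once $t/D$ is small enough, for all $\lambda\in[0,m-\epsilon]$ and $\eta\in[\eta_0,1]$,
\be \label{bootstrap} J(\eta)\le4J_*\quad\Longrightarrow\quad J(\eta)\le J_*. \ee
Assume the hypothesis. Then (\ref{gammaBounds}) gives $\gamma=m+o(1)$ and $\im\gamma=o(\eta)$, uniformly in $\lambda$, $\eta$ and $j$. Consider
\be \Psi(x)=\left(z+\frac r{1+x}\right)^{-1}. \ee
On the disc $|x-m|\le1/2$, this function is real for real $x$, and $|\Psi'(x)|=r/|z(1+x)+r|^2\le1/(2z)$. Also $\Psi(m)=m$ by (\ref{mpeq}). Therefore $\Psi(\gamma)=m+o(1)$ and $\im\Psi(\gamma)=o(\eta)$. In particular, eventually $|\Psi(\gamma)-\omega|\ge\epsilon/2$.

Equation (\ref{beq}) gives $\tau=1/\Psi(\gamma)+O(\xi\eta^{-4})$. Substituting into (\ref{seq}) and using $|s|\le1/\eta$, we obtain
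\be s=\frac1{\Psi(\gamma)-\omega}+O(\xi\eta^{-7}). \ee
Take imaginary parts and divide by $\eta$. Since $\xi\eta^{-8}\le\xi^{1/5}$, the result is $J(\eta)\le4/\epsilon^2+o(1)$. This proves (\ref{bootstrap}).

From the definition, $J(1)\le1\le J_*$, and $J(\eta')\le4J(\eta)$ whenever $\eta/2\le\eta'\le\eta$. Repeated use of (\ref{bootstrap}) therefore gives $J(\eta_0)\le J_*$.

\subsection{Counting eigenvalues}

An eigenvalue of $Y$ within $\eta_0$ of $\lambda$ contributes at least $1/(2\eta_0^2)$ to $\tr|Y-\lambda-\mathrm{i}\eta_0|^{-2}$. So the expected number of such eigenvalues is at most $2J_*k\eta_0^2$. Covering $[0,m-\epsilon]$ by $O(1/\eta_0)$ intervals gives $\E\dim V_j(z,\epsilon)=O(k\eta_0)$. Summing over $j$,
\be \frac1d\,\E\sum_{j=0}^D\dim V_j(z,\epsilon)=O(D\beta\eta_0)=O\left(t\,(9t/D)^{t/20}\right). \ee
For $0\le x\le1/2$ and integers $t\ge1$ we have $tx^t\le x$. The right-hand side is thus $O((t/D)^{1/20})=o(1)$. \qed


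\end{document}
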